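# Cusps, double points and holes of quadrature domains: the sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Rashmita–Mukherjee inequality for the connectivity and singularities of a quadrature domain, and remove its non-degeneracy hypothesis. We deduce that a quadrature domain of degree $d\ge3$ has at most $3d-6$ singular boundary points. This halves the previous bound and is sharp. We then determine, in every degree $d\ge 3$, exactly which numbers of holes, cusps and double points occur together.

## 1. Introduction

A *quadrature domain* is a domain $\Omega\subsetneq\hat{\mathbb C}$, with $\Omega=\operatorname{int}\overline\Omega$ and $\infty\notin\partial\Omega$, that has a *Schwarz reflection*. This is a continuous map $\sigma:\overline\Omega\to\hat{\mathbb C}$ that is anti-meromorphic in $\Omega$ and is the identity on $\partial\Omega$.

The *nodes* are the poles of $\sigma$. The *degree* $d$ is the number of preimages of a point outside $\overline\Omega$. It is the number $d_f$ of [RM]: the order of $\Omega$ if $\Omega$ is bounded, and the order plus one otherwise.

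Let $n$ be the number of distinct nodes, $k$ the connectivity, $c$ the number of cusps and $D$ the number of double points. Each singular point $p$ is, for some $m\ge1$, one of the following:

- a cusp of type $(2m+1,2)$, with weight $\delta_p=\lfloor m/2\rfloor$;
- a double point with contact of order $2m-1$, with weight $\delta_p=m-1$.

It is *ordinary* if $m=1$. Put
$$\Delta=\sum_p\delta_p,\qquad M=\min\{d+n-2,\ 2d-4\}.$$

### Previous results

Let $d\ge3$. Gustafsson [G2] gave a quadratic bound for the number of singular points. Lee and Makarov [LM1] proved $k\le M$. They also proved $k\le d+n-3$ if $\infty$ is a node, or if $\Omega$ is bounded and all nodes have multiplicity at most 2. These connectivity bounds are sharp [LM2].

Assuming that $\partial\Omega$ contains no critical value of $\sigma$, Rashmita and Mukherjee [RM, Theorems A and B] proved
$$k+D+\Delta\le M,\qquad c+2D+3\Delta\le 3M,\tag{1}$$
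with slightly better constants when $\infty$ is a node. In particular $c+D\le 6d-12$. They announce a sequel realizing every pair $(k,D)$ with $k+D=2d-4$. To my knowledge, (1) is the best general result to date.

### New results

Call the components $T$ of $\hat{\mathbb C}\setminus\overline\Omega$ *tiles*. Let $s(T)$ be the number of singular points on $\partial T$, and put
$$E=\sum_T(s(T)-3)^+.$$
Let $N$ be the number of attracting cycles of $\sigma$ in $\Omega$, plus the number of cycles of attracting directions at parabolic periodic points in $\Omega$. Let $c_{\rm odd}$ be the number of cusps with $m$ odd.

**Theorem 1.** *Every quadrature domain of degree $d\ge3$ satisfies*
$$k+D+\Delta+E+N\le M,\tag{2}$$
*and $N\ge c_{\rm odd}-(d+k-2)$. In particular,*
$$k+D+\Delta+E+(c_{\rm odd}-d-k+2)^+\le M .$$
*In (2), $M$ can be replaced by $d+n-3$ if $\Omega$ is bounded and all nodes have multiplicity at most 2. The same holds if $\infty$ is a node, provided the contribution of the fixed point $\infty$ is omitted from $N$.*

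This implies both inequalities in (1), with no hypothesis on critical values. The new terms can dominate. For the exterior of the hypocycloid with $d$ cusps, $k+D+\Delta=1$, while both sides of (2) equal $d-1$.

**Theorem 2.** *For $d\ge3$,*
$$c+\max\{D,\ c-3k\}\le\min\{2d+n-4,\ 3d-6\}.$$
*For every $d\ge3$ and $1\le n\le d$ there is a quadrature domain whose number of cusps equals the right side.*

**Theorem 3.** *Let $d\ge3$, $k\ge1$ and $c,D\ge0$ be integers. A quadrature domain of degree $d$ and connectivity $k$, with exactly $c$ cusps and $D$ double points, exists if and only if*
$$k+D\le2d-4,\qquad c+D\le 3d-6,\qquad 2c\le3(d+k-2),\tag{3}$$
*and*
$$(d,k,c,D)\notin\{(4,2,6,0),\ (5,3,9,0),\ (7,5,15,0)\}.$$
*When it exists, all its singular points can be taken ordinary.*

For example, the largest number of cusps of a simply connected quadrature domain of degree $d$ is $\lfloor3(d-1)/2\rfloor$.

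### Sources of the methods

Assigning critical points to tiles and to singular points is the idea of [RM]; our proof for tiles is different. An index formula for quadrature domains is due to Sakai [S1]; we prove the version we need. Combining such a formula with Fatou's count of critical points goes back to Khavinson and Świątek [KS].

Section 5 is an analogue of Brusotti's theorem on independent smoothing, proved with Thurston's contraction principle (cf. [Ep]). Perturbing unions of touching quadrature domains was used in [G2, LM2]. Our constructions quote results of [LLM] and [LMMN], stated in Section 6.

## 2. Local structure

Call $\Omega$ a *system* if it is a finite union of disjoint quadrature domains and $\Omega=\operatorname{int}\overline\Omega$. Its degree is the sum of the degrees. Two components can touch only at a tangency of two regular arcs, which we also call a double point.

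We use the following standard description ([G1], [S2]; see [RM, §2]). There is a compact Riemann surface $\Sigma$ with an antiholomorphic involution $\eta$, whose fixed set $P$ splits $\Sigma$ into halves $W^\pm$. There is a meromorphic function $f$ of degree $d$ on $\Sigma$ that maps $W^+$ conformally onto $\Omega$, with
$$\sigma\circ f=f\circ\eta\quad\text{on }W^+.$$
Cusps correspond to simple critical points of $f$ on $P$. Double points correspond to pairs of non-critical points on $P$.

If $\Omega$ is connected, $\Sigma$ has genus $k-1$. By Riemann–Hurwitz, $\sigma$ then has
$$2d+2k-4-c\tag{4}$$
critical points in $\Omega$. Critical points are always counted with multiplicity. In this case each double point disconnects its component of $\hat{\mathbb C}\setminus\Omega$. So the tiles are Jordan domains, there are $k+D$ of them, and $\sum_T s(T)=c+2D$.

For every open set $O$ disjoint from $\partial\Omega$, the map $\sigma:\sigma^{-1}(O)\to O$ is proper. No iterate $\sigma^j$ is the identity on an open subset of $\Omega$. Otherwise it would be the identity on a component of $\sigma^{-j}(\Omega)$, which by properness would equal $\Omega$. But $\sigma(\Omega)\not\subset\Omega$.

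### A model for singular points

Let $p$ be a singular point. After a rotation, put $z-p=u$ at a double point and $z-p=u^2$ at a cusp. In the $u$-plane, $\Omega$ becomes the region above an analytic arc $\gamma_+$ together with the region below an analytic arc $\gamma_-$. Both arcs are tangent to $\mathbb R$ at 0. At a cusp, $u$ is a coordinate on $\Sigma$, $\gamma_+=P$ and $\gamma_-=-\gamma_+$.

The vertical gap between the arcs over $x\in\mathbb R$ is $ax^{2m}+\cdots$ with $a>0$. On the two regions, $\sigma$ lifts to the reflections $\rho_\pm$ in $\gamma_\pm$. In particular:

$(*)$ *A boundary point is singular if and only if points of $\Omega$ arbitrarily near it are mapped into $\Omega$.*

Evaluating the holomorphic germ $\tau=\rho_-\circ\rho_+$ along $\gamma_+$ gives
$$\tau(u)=u-2ia\,u^{2m}+O(u^{2m+1}).$$
Its attracting directions in the upper half-plane are
$$\theta_j=\frac{(4j-1)\pi}{4m-2},\qquad 1\le j\le m-1 .$$

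By the Leau–Fatou theory [Mi, §10], each $\theta_j$ has a small petal on which $\tau$ is conjugate to $\zeta\mapsto\zeta+1$ on a right half-plane. The petal lies in a sector about $\theta_j$ of half-opening slightly more than $\pi/(4m-2)$. So it lies above $\gamma_+$, its $\rho_+$-image lies below $\gamma_-$, and $\sigma^2$ lifts to $\tau$ on it.

The map $\sigma$ exchanges the directions $\theta_j$ and $-\theta_j$. At a cusp, $-\theta_j$ is identified with $\pi-\theta_j=\theta_{m-j}$. Thus in both cases there are exactly $\delta_p$ cycles of attracting directions at $p$.

## 3. The index formula

**Lemma 4.** *Let $g$ be an antiholomorphic germ fixing 0 whose linear part is a reflection, with $g^2\ne\mathrm{id}$. Let $\ell$ be one of the two rays fixed by the linear part. Then 0 is an isolated fixed point, and $\ell$ is an attracting or a repelling direction of $g^2$.*

*Along the half-circle of radius $\varepsilon$ bisected by $\ell$, traversed counterclockwise, $\arg(u-g(u))$ changes by $\pi+o(1)$ in the attracting case and by $-\pi+o(1)$ in the repelling case.*

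*Proof.* Rotate so that $\ell=\mathbb R_+$. Then $g(u)=\bar u+O(|u|^2)$ and $g^2(u)=u+bu^r+\cdots$ with $b\ne0$.

For $u=\varepsilon e^{i\theta}$ and $|\theta|\le\pi/2$, we have $(u-g(u))/\varepsilon=2i\sin\theta+O(\varepsilon)$ in $C^1$. So $u-g(u)$ is real at exactly one point $u_0=\varepsilon(1+O(\varepsilon))$ of the half-circle. Let $v$ be its value there. Then $g(u_0)-g^2(u_0)=v(1+O(\varepsilon))$, and hence
$$2v(1+O(\varepsilon))=u_0-g^2(u_0)=-b\varepsilon^r(1+O(\varepsilon)).$$
Therefore $b$ is real and $v\neq0$. Moreover $v>0$ exactly when $b<0$, that is, when $\ell$ is attracting. The path $u-g(u)$ runs from about $-2i\varepsilon$ to about $2i\varepsilon$ and crosses $\mathbb R$ only at $v$. Applying this to both rays proves the lemma. ∎

Let $R$ be the number of non-attracting fixed points of $\sigma$ in $\Omega$. Let $N_1\le N$ count the attracting fixed points in $\Omega$, together with the $\sigma$-invariant attracting directions at neutral fixed points in $\Omega$.

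**Proposition 5.** *Every quadrature domain satisfies*
$$c_{\rm odd}+R=d+k-2+N_1.$$

*Proof.* All terms are Möbius invariant, so assume that $\Omega$ is bounded. Put $F(z)=z-\sigma(z)$.

The local index of $F$ is $+1$ at an attracting fixed point and $-1$ at a repelling one. By Lemma 4, it is $\alpha-1$ at a neutral fixed point with $\alpha$ invariant attracting directions. The poles contribute $+d$ in total. So the indices sum to $N_1-R+d$.

Remove from $\Omega$ the neighbourhood $|u|\le\varepsilon$ of each cusp. Treat the two branches at each double point separately, as in $\overline{W^+}$. Along the remaining arcs of $\partial\Omega$, the vector $F/|F|$ extends continuously as the inward unit normal. With corners rounded, the inward normal of the truncated domain has total winding number $2-k$. Along each detour around a cusp it turns by $\frac\pi2-2\pi+\frac\pi2=-\pi$, up to $o(1)$.

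On a detour, $u$ traverses the upper half-circle clockwise, and
$$F=(u-\rho_+(u))\,(u-g(u)),\qquad g=-\rho_+,\quad g^2=\tau .$$
The first factor has argument $\pi/2+o(1)$. The linear part of $g$ fixes $i\mathbb R_+$, and this ray is among the $\theta_j$ exactly when $m$ is even.

By Lemma 4, fixed points do not accumulate at the cusp. Also $\arg F$ changes by $-\pi+o(1)$ if $m$ is even, and by $\pi+o(1)$ if $m$ is odd. So the total winding number of $F$ is $2-k+c_{\rm odd}$. Equating this with $N_1-R+d$ proves the formula. ∎

## 4. The upper bounds

**Lemma 6.** *In any system, each of the $N+\Delta$ cycles of attracting points or directions attracts the orbit of a critical point of $\sigma$.*

*Proof.* A superattracting cycle contains a critical point. In every other case, Koenigs or Fatou coordinates give an even integer $q$, a half-plane $H$ with $\bigcup_{j\ge0}(H-j)=\mathbb C$, and a non-constant holomorphic map $\psi:H\to\Omega$ such that
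$$\sigma^q(\psi(\zeta))=\psi(\zeta+1).$$
Every point of $\psi(H)$ is attracted to the cycle.

Suppose no critical orbit meets $\psi(H)$. Then the proper maps $\sigma^{qj}$ are unbranched over $\psi(H)$. Lifting $\zeta\mapsto\psi(\zeta+j)$ extends $\psi$ to $H-j$ for every $j$. We obtain a non-constant holomorphic map $\mathbb C\to\Omega$, contrary to Liouville's theorem. ∎

An orbit is attracted to at most one of these cycles.

Now let $\Omega$ be connected, with $d\ge3$. If an orbit leaves $\Omega$, call its first point outside $\Omega$ its *exit point*. Points outside $\Omega$ are their own exit points. For a tile $T$, let $B_T$ be the set of points whose exit point is a non-singular point of $\overline T$. The sets $B_T$ are open and disjoint.

**Lemma 7.** *Let $s=s(T)$.*

1. *$B_T$ contains at least $3-s$ critical points of $\sigma$.*
2. *If $\infty\in T$, then $B_T$ contains at least $1-s$ critical points that are not poles. It contains at least $2-s$ such points if all nodes have multiplicity at most 2.*
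3. *$\sigma$ has at least $2-s$ distinct critical values in $T$.*

*Proof.* Let $\phi$ be a conformal map of $T$ onto the upper half-plane, extended to $\overline T$. Let $Y$ be $\hat{\mathbb C}$ punctured at the images of the $s$ singular points. For $z\in B_T$ with exit point $\sigma^j(z)$, set
$$\Phi(z)=\phi(\sigma^j(z))\ \ (j\text{ even}),\qquad \Phi(z)=\overline{\phi(\sigma^j(z))}\ \ (j\text{ odd}).$$
Near the sides of $T$, this is the extension of $\phi$ by reflection. Hence $\Phi:B_T\to Y$ is holomorphic. Its local degree at $z$ is the product of the local degrees of $\sigma$ at $z,\dots,\sigma^{j-1}(z)$. Its critical values are among the points $\phi(v)$ and $\overline{\phi(v)}$, where $v$ is the exit point of a critical point.

*The map $\Phi$ is a branched covering.* Over small discs disjoint from $\mathbb R\cup\{\infty\}$, this follows from the properness of the iterates of $\sigma$.

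Let $V$ be a small symmetric disc about a real point of $Y$. Let $V_0$ be the neighbourhood of the corresponding point of $\partial T$ that $\Phi$ maps conformally onto $V$. Only one component of $f^{-1}(V_0)$ meets $P$. The others give an open set $V_1\subset\Omega\setminus V_0$ that $\sigma$ maps properly onto $V_0$. Then
$$\Phi^{-1}(V)=V_0\sqcup V_1\sqcup\sigma^{-1}(V_1)\sqcup\cdots,$$
and each piece maps properly to $V$.

*The set $B_T$ omits three points.* If $\partial\Omega$ has a singular point, call it $p$. Otherwise let $p$ be a non-attracting fixed point in $\Omega$, which exists by Proposition 5. In both cases $p$ is fixed and, since $d\ge3$, it has a preimage $p_1\ne p$ in $\Omega$. Take a preimage $p_2$ of $p_1$. The points $p,p_1,p_2$ are distinct and lie outside $B_T$.

Suppose that $\Lambda:\mathbb C\to Y$ is non-constant and holomorphic, and that $\deg_z\Phi$ divides $\deg_\zeta\Lambda$ whenever $\Phi(z)=\Lambda(\zeta)$. The germs of lifts of $\Lambda$ through $\Phi$ then form a covering space of $\mathbb C$. So $\Lambda$ lifts to a map $\mathbb C\to B_T$, contradicting Picard's theorem. Taking $\Lambda$ to be a Möbius image of $\exp$, of $\cos$, or of a Weierstrass function $\wp$, we exclude, respectively, the following situations:

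- (a) the punctures and critical values together number at most two;
- (b) there is one puncture, there are at most two critical values, and all local degrees are at most 2;
- (c) there is no puncture, there are at most four critical values, and all local degrees are at most 2.

*Part 1.* Suppose $B_T$ contains at most $2-s$ critical points. If $s=2$ we are in (a), and if $s=1$ we are in (b). If $s=0$ and the critical points have at most one exit point, we are in (a). Otherwise there are two simple critical points with different exit points. No orbit contains both, so we are in (c).

*Part 2.* All poles have exit point $\infty$. If $s=0$ and all critical points in $B_T$ are poles, we are in (a). This proves the first claim. An orbit contains at most one pole. So if all poles have order at most 2, the double poles together affect $\Phi$ as a single simple critical point does, and the proof of part 1 applies.

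*Part 3.* Suppose $s\le1$ and $f$ has at most $1-s$ critical values in $T$. Consider the inverse branch $h$ of $f$ that sends the single side of $T$ into $P$. It extends to a holomorphic map $h:T\to W^-$. For $s=1$ this follows from monodromy. For $s=0$ it holds because a collar of $\partial T$ carries the fundamental group of $T$ minus a point.

Since $f$ has finite fibres, $h$ extends continuously to $\overline T$, with $h(\partial T)\subset P$. Thus $h(T)$ is open and closed in $W^-$. So $\sigma(\Omega)=T$ and $d=1$, a contradiction. ∎

### Proof of Theorem 1

We have
$$\sum_T(3-s(T))^+=3(k+D)-(c+2D)+E.$$
Lemmas 6 and 7(1) therefore provide
$$3k+D-c+E+N+\Delta\tag{5}$$
critical points. Comparison with (4) gives $k+D+\Delta+E+N\le2d-4$.

For the bounds involving $n$, let $\nu$ be the number of critical points at poles. Then $\nu=d-n$ if $\Omega$ is bounded, and $\nu=d-1-n$ otherwise. Suppose the critical points that are not poles number at least (5) minus $b$. Then
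$$k+D+\Delta+E+N\le 2d-4-\nu+b.$$

- If $\Omega$ is bounded, only the tile containing $\infty$ is affected. Lemma 7(2) allows $b=2$, and $b=1$ if all nodes have multiplicity at most 2.
- If $\Omega$ is unbounded, all poles follow the orbit of $\infty$. So they affect at most one tile or one cycle. Using Lemma 7(3) in the case of a tile, we can take $b=1$.
- If $\infty$ is a node, it is a fixed point. After omitting its contribution to $N$, we can take $b=0$.

These give all the stated bounds. The lower bound on $N$ follows from Proposition 5. ∎

### The inequalities in Theorems 2 and 3

Since $E\ge\sum_T(s(T)-3)=c-3k-D$, we have $D+E\ge\max\{D,c-3k\}$. A cusp with $m$ even has $\delta_p\ge1$, so $c\le c_{\rm odd}+\Delta$. Proposition 5 and (2) now give
$$c+D+E+R\ \le\ d-2+(k+D+\Delta+E+N_1)\ \le\ d-2+M.\tag{6}$$
This proves the inequality of Theorem 2. Together with (2), it proves the necessity of (3).

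Inequality (2) also gives $c-2k+\Delta+N\le M$. Adding twice (2) yields $c+2D+3\Delta+3N\le3M$, which contains the second inequality of (1).

## 5. Singular points can be deformed independently

Put $e=3$ for an ordinary cusp, $e=4$ for an ordinary double point, and $e=5$ for a cusp with $m=2$. Near such a point there are positively oriented real-analytic coordinates in which $\Omega=\{y^2>x^e\}$. We shall replace $x^e$ by one of the following polynomials.

| $e$ | $q(x)$ | effect on the complement of $\Omega$ |
|---|---|---|
| 3, 4 | $x^e$ | none |
| 3 | $x(x+\varepsilon)^2$ | the cusp is smoothed |
| 4 | $(x^2+\varepsilon)^2$ | the two horns are joined by a smooth neck |
| 4 | $x^2(x^2-\varepsilon)$ | the horns are separated and both become smooth |
| 4 | $x^3(x+\varepsilon)$ | the horns are separated; one is smooth, one has an ordinary cusp |
| 5 | $x^3(x+\varepsilon)^2$ | the cusp becomes ordinary |

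**Proposition 8.** *Let $\Omega$ be a system whose singular points are all of these three types. Choose a polynomial $q$ from the table at each of them. For all small $\varepsilon>0$ there is a system $\Omega_\varepsilon$, with the same degree and node multiplicities, such that:*

- *away from the singular points, $\partial\Omega_\varepsilon$ is a small smooth perturbation of $\partial\Omega$;*
- *near each singular point, in suitable coordinates, $\Omega_\varepsilon$ is the interior of the closure of $\{y^2>q(x)\}$.*

*Proof.* **Step 1: the complex curve.** Let $X=\hat{\mathbb C}\times\hat{\mathbb C}$, with conjugation $(z,w)\mapsto(\bar w,\bar z)$. Map $\Sigma$ to $X$ by $z=f$ and $w=\overline{f\circ\eta}$. This is an immersion except at the cusps, since $z$ is injective on $W^+$ and $w$ is injective on $W^-$. At a singular point, $(x,y)$ extend to holomorphic coordinates on $X$, and the local image is $\{y^2=x^e\}$.

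Let $C$ be the compact curve obtained from $\Sigma$ by inserting these singular germs, with no other identifications. Then $\varphi:C\to X$ is a local embedding. So $C$ embeds in a complex surface $X'$ with a local biholomorphism $X'\to X$ extending $\varphi$.

To construct $X'$, fix $0<r\ll r_0\ll1$. Take the pairs $(\xi,v)\in C\times X$ with $v$ within $r$ of $\varphi(\xi)$. Identify $(\xi,v)$ with $(\xi',v)$ when $\xi$ and $\xi'$ are within $r_0$. If we use invariant metrics, the conjugation lifts to $X'$.

Let $L=\mathcal O_C(C)$ be the normal bundle. Define an ideal sheaf $I\subset\mathcal O_C$ as follows. At each singular point, $I=(y,x^{e-1})$. For each pole $\xi\in W^-$ of $f$ of order $\mu\ge2$, the ideal $I$ imposes vanishing to order $\mu-1$ at $\xi$ and at $\eta(\xi)$. Elsewhere $I=\mathcal O_C$.

**Step 2: $H^1(C,I\otimes L)=0$.** By Serre duality and adjunction, the dual space is $\operatorname{Hom}(I,\varphi^*K_X)$. An element of it is a meromorphic section $h\,dz\wedge dw$ whose products with elements of $I$ are regular. Consider the quadratic differential
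$$Q=h\,dz\,dw\quad\text{on }\Sigma .$$

First, $Q$ is integrable. At the points $\xi$ and $\eta(\xi)$, the allowed pole of order $\mu-1$ is cancelled by the zero of $d(1/z)$ or of $d(1/w)$. At a singular point, write $h=\alpha(x)+\beta(x)y$ with $\alpha,\beta$ meromorphic. Regularity of $hy$ and $hx^{e-1}$ shows that $\alpha$ and $x^{e-1}\beta$ are holomorphic. Thus $|Q|=O(|x|^{1-e/2})\,|dx|^2$, which is integrable because $e<6$.

Next, the push-forward $f_*Q=f_*(h\,dw)\,dz$ is holomorphic on $\mathbb C$. Over a finite non-singular point this is clear, since the form $h\,dw$ is holomorphic at every preimage.

At a singular point put $F=y^2-x^e$, so that $I=(F_x,F_y)$. On $C$ we have $dw=(w_xF_y-w_yF_x)\,dx/F_y$. Therefore
$$h\,dw=(A(x)+B(x)y)\,\frac{dx}{y}$$
with $A,B$ holomorphic. The trace of this form to the $x$-line is $2B\,dx$, so its residues sum to zero. Hence $f_*(h\,dw)$ has zero residue. By integrability it has at most a simple pole, so it is holomorphic.

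Thus $f_*Q$ has at most one pole on the sphere, a simple pole at $\infty$. It follows that $f_*Q=0$. Over $\Omega$, the term of $f_*Q$ coming from $W^+$ is then minus the sum of the other terms, so
$$\int_{W^+}|Q|\le\int_{W^-\cap f^{-1}(\Omega)}|Q| .$$
The same argument with $w$ in place of $z$ gives $\int_{W^-}|Q|\le\int_{W^+}|Q|$. So $Q$ vanishes on $f^{-1}(\hat{\mathbb C}\setminus\overline\Omega)$. This open set meets every component of $\Sigma$, and hence $h=0$.

**Step 3: deforming $C$.** By Step 2, $H^1(C,L)=0$ and the map $H^0(C,L)\to H^0(C,L/IL)$ is onto. We use a standard fact of deformation theory (see e.g. [BuF]): if a compact divisor $C$ in a complex manifold satisfies $H^1(C,\mathcal O_C(C))=0$, then the Douady space is smooth at $C$, with tangent space $H^0(C,\mathcal O_C(C))$. Let $(C_t)$ be this family of curves in $X'$.

By Weierstrass preparation, near a singular point $C_t$ has an equation
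$$(y-b_t(x))^2=U_t(x)\,q_t(x-x_t).$$
Here $U_t$ is a unit, and $q_t$ is monic of degree $e$ with no $x^{e-1}$ term. In new coordinates, which are real when $t$ is real, this reads $y^2=q_t(x)$.

Near a multiple pole $\xi$, the curve $C_t$ is the graph of $1/z$ as a function of $w$. Take the Weierstrass polynomial of this function, centred in the same way. It has $\mu-1$ free coefficients. Do the same at $\eta(\xi)$ with $z$ and $w$ exchanged.

Differentiating the local equations shows that the derivative of the map
$$t\mapsto(\text{all these coefficients})$$
is, up to an isomorphism, the surjection $H^0(L)\to H^0(L/IL)$. So this map is a submersion. It commutes with the conjugations, so it is also a submersion on real points.

We can therefore choose a real curve $C_\varepsilon$ near $C$ with the prescribed polynomials $q$, up to translation of $x$, and with all multiple poles preserved.

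**Step 4: recovering the domain.** For $q$ in the table, let $J$ be the closure of $\{x\in\mathbb R:q(x)>0\}$. Then $q$ has a holomorphic square root $y(x)$ on $\mathbb C\setminus J$ whose boundary values on $J$ are $\ge0$ from above and $\le0$ from below.

Indeed, in the upper half-plane take, with principal branches and in the order of the table,
$$x^{e/2},\quad x^{1/2}(x+\varepsilon),\quad x^2+\varepsilon,\quad x(x-\sqrt\varepsilon)^{1/2}(x+\sqrt\varepsilon)^{1/2},\quad x^{3/2}(x+\varepsilon)^{1/2},\quad x^{3/2}(x+\varepsilon).$$
These are non-negative on $J$ and purely imaginary on $\mathbb R\setminus J$. Extend them by $y(\bar x)=-\overline{y(x)}$.

Let $\Sigma_\varepsilon$ be the normalization of $C_\varepsilon$, with involution $\eta_\varepsilon$. Locally, the complement of its real locus consists of the graphs of $y(x)$ and $-y(x)$, and $\eta_\varepsilon$ exchanges them. The projection $z$ maps the oriented boundary of the graph of $y(x)$ to the oriented boundary of the region $\{y^2>q(x)\}$, ignoring isolated points. In particular, for $\varepsilon=0$ this graph is the local part of $W^+$.

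Away from the singular points, $C_\varepsilon$ is a small equivariant isotopy of $C$. So the local halves fit together into two halves $W^\pm_\varepsilon$ of $\Sigma_\varepsilon$. The map $z$ sends the oriented boundary of $W_\varepsilon^+$ onto the oriented boundary of an open set $\Omega_\varepsilon$ of the stated shape.

By the argument principle, the valence of $z|_{W^+_\varepsilon}$ minus the indicator function of $\Omega_\varepsilon$ is constant off $\partial\Omega_\varepsilon$. The constant is zero, because $z(W_\varepsilon^+)$ lies in a small neighbourhood of $\overline\Omega$. Thus $z:W^+_\varepsilon\to\Omega_\varepsilon$ is conformal, and $z\circ\eta_\varepsilon\circ(z|_{W^+_\varepsilon})^{-1}$ is a Schwarz reflection. The degree and the pole orders of $z$ are unchanged. ∎

## 6. Existence

We quote two results.

**(I)** [LLM, Theorem 1.1 and §4]; see also [Ge]. Let $G$ be a simple 2-connected plane graph with $d\ge3$ vertices. There is an anti-rational map $\mathcal R$ of degree $d-1$, with all critical points fixed, whose graph of fixed internal rays is dual to $G$. Thus each face of length $\ell$ corresponds to a critical point of local degree $\ell-1$. Each edge corresponds to a repelling fixed point where exactly two fixed rays land, one from each adjacent face.

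**(II)** David surgery [LMMN, Lemma 7.1 and its construction]. Let $U_i$ be some of the immediate basins of the simple critical points of $\mathcal R$. Let $\Pi\subset\mathbb D$ be an ideal triangle, and let $\rho$ act on each component of $\mathbb D\setminus\Pi$ by reflection in the adjacent side. There are an orientation-preserving homeomorphism $\Psi$ of $\hat{\mathbb C}$ and conformal maps $\chi_i:\mathbb D\to\Psi(U_i)$ such that the map
$$\sigma=\Psi\mathcal R\Psi^{-1}\ \text{ off }\bigcup_i\Psi(U_i),\qquad \sigma=\chi_i\rho\chi_i^{-1}\ \text{ on }\chi_i(\mathbb D\setminus\operatorname{int}\Pi)$$
is continuous, and is antiholomorphic in the interior of its domain. Each $\chi_i$ extends continuously to $\overline{\mathbb D}$. It sends the vertices of $\Pi$ to the $\Psi$-images of the landing points of the three fixed rays of $U_i$.

Write $|G|$ for the number of edges of a graph $G$.

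**Proposition 9.** *Let $G$ be as in (I). Suppose that $a$ of its faces are black, no two of them sharing an edge, and that the other, white, faces are triangles. Let $H$ be a connected spanning subgraph containing all edges of black faces.*

*Then for all $0\le c\le|H|$ and $0\le D\le|G|-|H|$, there is a quadrature domain of degree $d$ and connectivity $|H|-d+2-a$ with exactly $c$ cusps and $D$ double points, all ordinary.*

*Proof.* Apply (II) to the basins of the white faces. Let $\Omega_0$ be the complement of the closed triangles $\chi_i(\overline\Pi)$, normalized so that $\infty\notin\partial\Omega_0$. It is a system with Schwarz reflection $\sigma$. A generic point of the $i$-th triangle has 3 preimages in $\Psi(U_i)$ and $d-3$ elsewhere, so the degree is $d$.

The open sides of the triangles are regular, and their vertices correspond to the edges of $G$. An edge between two white faces gives a common vertex of two triangles, which is a double point. An edge of a black face gives a vertex of just one triangle. The invariant black basin accumulates there, so by $(*)$ this vertex is a cusp.

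All critical points of $\sigma$ are fixed. So Lemma 6 gives $\Delta=0$, and all singular points are ordinary.

Now apply Proposition 8. At the edges of $H$, separate all double points, and leave one cusp at exactly $c$ of these edges. At the edges outside $H$, keep $D$ double points and turn the others into necks.

The $|G|-d+2-a$ triangles are now joined only along the duals of the $|G|-|H|$ edges outside $H$. These dual edges form a forest, because $H$ is connected and spanning. So the complement of the new system consists of $|H|-d+2-a$ disjoint trees of closed discs. In particular, the new system is connected. ∎

**Lemma 10.** *Let $d\ge3$ and $0\le a\le d-2$, with $(d,a)\notin\{(4,2),(5,3),(7,5)\}$. There is a simple connected plane graph with $d$ vertices and $\max\{3a,\,d-1+a\}$ edges that has $a$ edge-disjoint triangular faces, which we colour black.*

*Proof.* For each $a$ we start from a graph whose edges all belong to black triangles.

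- For $a=0,1,2$, take a point, a triangle, and two triangles sharing a vertex. These have 1, 3 and 5 vertices.
- For $a=4$, take the octahedron with alternate faces black. It has 6 vertices.
- For $a=3$, delete the edges of one black face of the octahedron. This leaves 6 vertices.
- For $a=5$, attach a new triangle at one vertex of the octahedron, inside a white face. This gives 8 vertices.
- For $a\ge6$, take a triangulation with $a+2$ vertices, all of even degree, and colour its faces alternately. For even $a$, use the bipyramid over an $a$-cycle. For odd $a$, glue an octahedron into a face of the bipyramid over an $(a-3)$-cycle.

In each case the starting graph has at most $d$ vertices. It remains to increase the number $v$ of vertices by one.

Suppose $v<2a+1$. The incidence graph of vertices and black triangles has $v+a$ nodes and $3a$ edges, so it contains a cycle. Take an incidence on this cycle, and detach that corner of the triangle by moving it slightly inwards to a new vertex. The graph stays connected and still has $3a$ edges.

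If $v\ge2a+1$, add a pendant edge in a non-black face. ∎

### Existence in Theorem 3

Let $(d,k,c,D)$ satisfy (3). Put
$$a=(c-d-k+2)^+,\qquad h=d+k-2+a=\max\{c,\ d+k-2\}.$$
The first two inequalities of (3) give $h+D\le3d-6$. The third gives $3a\le h$, and $k\ge1$ gives $d-1+a\le h$.

In particular $a\le d-2$, with equality only for $(k,c,D)=(d-2,3d-6,0)$. So Lemma 10 applies, unless we are in one of the three excluded cases.

Add edges to the graph of Lemma 10 until it becomes a simple triangulation $G$, with $3d-6$ edges. The black faces are unaffected. Let $H$ be the intermediate graph with $h$ edges. Proposition 9 gives the required domain. ∎

### Sharpness in Theorem 2

Let $1\le n\le d-2$ and $\ell=d-n+1$. Take an $\ell$-gon with black exterior and triangulate its interior by diagonals. Then, $n-1$ times, insert a vertex of degree 3 into a white face. The resulting graph $G$ has $d$ vertices and
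$$2\ell-3+3(n-1)=2d+n-4$$
edges.

In the proof of Proposition 9, put the black critical point at $\infty$. It is a pole of order $\ell-1$. The other $d-\ell=n-1$ poles are simple, since $\sigma$ has no other critical point. Take $H=G$ and $c=|G|$. Proposition 8 preserves node multiplicities, so the resulting domain has $n$ nodes and $2d+n-4$ cusps.

For $n=d-1$ or $n=d$, start from the example with $n=d-2$, which has $3d-6$ cusps. Move to $\infty$ a regular value of $f$ lying in $\Omega$ or in a tile, respectively. This completes the proof of Theorem 2. ∎

## 7. The three exceptions

**Proposition 11.** *Suppose a quadrature domain of degree $d\ge3$ has $k=d-2$ and $c=3d-6$. Then there is a simple triangulation of the sphere with $d$ vertices, all of even degree.*

*Proof.* **Step 1: making all critical points fixed.** Equality holds throughout (6). Hence
$$D=E=R=0,\qquad N=N_1=d-2-\Delta,\qquad c=c_{\rm odd}+\Delta .$$
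The last equation says that $\lceil m/2\rceil=1$ at every cusp, so $m\le2$. By Proposition 8 we may assume that all cusps are ordinary.

Then $\sigma$ has exactly $d-2$ fixed points in $\Omega$, all attracting. By (4) it has $d-2$ critical points. So each fixed point attracts exactly one critical point, and that point is simple. Since $E=0$ and $c=3k$, every tile has three cusps.

Consider a fixed point that is not critical. Pull back a small disc about it, with boundary disjoint from the critical orbits, always taking the component that contains the fixed point. Some pullback contains the critical point, since otherwise the inverse Koenigs map would extend to $\mathbb C$. At the first such step we obtain smooth discs $V\Subset V'\Subset\Omega$ such that $\sigma:V'\to V$ has degree 2.

Perform the standard surgery (cf. [BF]). On $V$, replace $\sigma$ by $\zeta\mapsto\bar\zeta^2/2$ in a Riemann coordinate. On the annulus $V'\setminus\overline V$, interpolate by an orientation-reversing quasiregular double covering. Every orbit meets the interpolation annuli at most once. So the new map preserves a bounded measurable conformal structure.

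Straightening this structure gives a quadrature domain with the same $d$ and $k$. It has the same $c$ by $(*)$. Now all $d-2$ critical points are fixed. By the equalities above, there are no other fixed points in $\Omega$.

**Step 2: a cubic bipartite graph.** Each immediate basin has a Böttcher parametrization $\beta$ by $\mathbb D$, with $\sigma(\beta(\zeta))=\beta(\bar\zeta^2)$. So it contains three fixed rays. We use twice the fact that, in a hyperbolic domain, hyperbolic balls of fixed radius shrink to points as their centres approach the boundary [Mi, Theorem 3.4].

Along a fixed ray, the hyperbolic distance from $z$ to $\sigma(z)$ is bounded. So the ray accumulates only at fixed points of $\sigma$ on the boundary of the basin. By Step 1 and $(*)$, these are cusps. The accumulation set is connected, so the ray lands at a cusp.

Two rays cannot land at the same cusp. If they did, their lifts $\ell_1,\ell_2$ above $\gamma_+$ would be invariant, as germs, under the orientation-reversing homeomorphism $g=-\rho_+$. The negative imaginary axis $\ell_0$ and its image $g(\ell_0)$ both lie below $\gamma_+$. So $g$ would preserve the cyclic order of $(\ell_0,\ell_1,\ell_2)$, which is impossible.

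Thus the $3d-6$ rays land bijectively at the $3d-6$ cusps. Put a vertex in each tile and join it to the three cusps of that tile. Together with the rays, this gives a cubic bipartite plane graph $\Gamma$ with $2d-4$ vertices and one cusp on each edge.

If $\Gamma$ has $r$ components, it has $d-1+r$ faces. We identify the faces with the components $U$ of $\Omega$ minus the rays.

**Step 3: $\Gamma$ is connected.** The boundary of a face $U$ consists of sides of tiles and of rays. The map $\sigma$ sends each of these homeomorphically to itself, fixing its endpoints.

Let $\nu_U(z)$ be the number of preimages of $z$ in $U$. Apply the argument principle to the orientation-reversing map $\sigma|_U$ and to the identity of $U$. It shows that $\nu_U+\mathbf 1_U$ is a constant $e_U\ge1$ on $\hat{\mathbb C}\setminus\partial U$.

A point of a face has $d-1$ preimages, all lying in faces. So $\sum_Ue_U=d$. Hence $r=1$ and every $e_U=1$. In particular, for distinct faces $U$ and $U'$, there is a unique inverse branch of $\sigma$ from $U$ into $U'$.

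**Step 4: the dual of $\Gamma$ is simple.** A cubic bipartite graph has no bridge, as one sees by counting edges modulo 3 on one side of it. So the dual has no loops.

Let $U\neq U'$ be adjacent faces, and let $h:U\to U'\to U$ be the composition of the two inverse branches. It is holomorphic. Consider a common edge, with ray $\beta([0,1))$ landing at the cusp $p$.

In the sector adjacent to this ray on the side of $U$, uniqueness of the branches gives $h(\beta(\zeta))=\beta(\zeta^{1/4})$. These $h$-orbits stay at bounded hyperbolic distance, in the basin, from the points $\beta(|\zeta|^{4^{-j}})$. So they converge to $p$. By the Schwarz–Pick lemma in $U$, all $h$-orbits converge to $p$.

Thus $U$ and $U'$ determine $p$, and they share only one edge. The dual of $\Gamma$ is therefore a simple triangulation with $d$ vertices. Its degrees are even because $\Gamma$ is bipartite. ∎

### End of the proof of Theorem 3

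In a simple triangulation with $d\ge4$ vertices, all degrees are at least 3, and they sum to $6d-12$. If they are all even, then $6d-12\ge4d$. This excludes $d=4$ and $d=5$.

For $d=7$, the degrees would have to be $6,4,4,4,4,4,4$. The neighbours of the vertex of degree 6 form a hexagon, whose other side is triangulated by diagonals. An ear of that triangulation gives a vertex of degree 3, a contradiction.

By Proposition 11, the three listed quadruples do not occur. ∎
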